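\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QB{\overline{\QQ}}
\def\cO{\mathcal{O}}
\def\U{\mathcal{U}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ay{\mathbf{i}}
\def\vf{\varphi}
\def\Gal{\mathrm{Gal}}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title[Golyshev's conjecture by monodromy]{A monodromy proof of Golyshev's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C20, 34M35}

\begin{abstract}
We use a monodromy-invariant lattice to (i) give a short proof of Kerr's theorem, conjectured by Golyshev, that $\exp(\int f\frac{dz}{z})$ lies in $\QQ(f,z)$ when $f$ is an algebraic factorial hypergeometric series, and (ii) obtain the corresponding statement for non-factorial series. Beyond classical facts about the hypergeometric equation, the main tool is the determinant of a rank-one perturbation.
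\end{abstract}
\maketitle

\section{Introduction}\label{S1}

A problem going back to Abel asks when the equation $y'=\eta y$, with $\eta$ algebraic, has a nonzero algebraic solution. This is largely a question about periods: $\exp(\int\eta\,dz)$ is single-valued on the Riemann surface of $\eta$ exactly when every period of $\eta\,dz$ lies in $2\pi\ay\ZZ$.

According to Zagier \cite[p.~757]{Za}, Golyshev predicted that this happens for $\eta=f/z$ whenever $f$ is an algebraic series of factorial ratios. A well-known instance is
$$f=\sum_{n\geq 0}\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}z^n,$$
which has degree $483840$ over $\QQ(z)$ \cite{RV}. Kerr \cite{Ke} established the integrality of the periods using Hodge theory. Although the Riemann surface is enormous, the differential equation in this example only has order $8$, which suggests the following question.\vspace{2mm}

\textbf{Q}: Can the integrality be read off directly from the monodromy of the differential equation?\vspace{2mm}

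It can. The monodromy group acts on the primitives of the solutions through two operators whose difference has rank one. Comparing their characteristic polynomials produces an invariant lattice, and the only constants in this lattice are the integer multiples of $2\pi\ay$. We collect the classical input in \S\ref{S2}, prove the conjecture in \S\ref{S3} (Theorem \ref{main}), and apply the same lattice to non-factorial series in \S\ref{S4}.

\section{Monodromy}\label{S2}

Throughout, $\fa$ and $\fb$ are $r$-tuples of rational numbers in $(0,1]$ with $\fb_r=1$. They are assumed \emph{totally interlaced}, so that after reordering
$$0<\fa_1<\fb_1<\fa_2<\cdots<\fa_r<\fb_r=1.$$
With $[a]_n=a(a+1)\cdots(a+n-1)$ and $D=z\frac{d}{dz}$, the series
$$f=f_{\fa,\fb}:=\sum_{n\geq0}c_nz^n,\qquad c_n:=\prod_j\frac{[\fa_j]_n}{[\fb_j]_n},$$
is killed by $L:=\prod_j(D+\fb_j-1)-z\prod_j(D+\fa_j)$. Put $e(x):=e^{2\pi\ay x}$ and
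$$q_\infty(\lambda):=\prod_j(\lambda-e(-\fa_j)),\qquad q_0(\lambda):=\prod_j(\lambda-e(-\fb_j)).$$
Their coefficients generate an abelian number field $K$ and lie in its ring of integers $\cO$. The pair $(\fa,\fb)$ is \emph{balanced} if $K=\QQ$; this is the case in which $f$ is, after rescaling $z$, a series of factorial ratios \cite[\S1.3]{DR1}. Each $\sigma\in\Gal(K/\QQ)$ carries $q_\infty,q_0$ to the polynomials of a \emph{conjugate} pair, obtained by multiplying $\fa,\fb$ by an integer prime to their denominators and reducing into $(0,1]$. A balanced pair is its own only conjugate.

Let $\U=\CC\setminus\{0,1\}$. The group $\Pi=\pi_1(\U,\frac12)$ acts by analytic continuation on those germs at $\frac12$ which can be continued along every path in $\U$. Let $B$ and $T$ be the counterclockwise circles of radius $\frac12$ about $0$ and $1$, and set $A:=BT$. Then $A$ and $B$ generate $\Pi$, and $A$ is freely homotopic to a large counterclockwise circle. Write $V$ for the $r$-dimensional space of solutions of $L$ at $\frac12$.

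We shall need only the following classical facts, taken from \cite[\S2 and Thm.~4.8]{BH}.

\begin{prop}\label{classical}
\textup{(i)} Near $0$ \textup{(}resp.~$\infty$\textup{)}, $L$ has a basis of solutions of the form $z^{1-\fb_j}$ \textup{(}resp.~$z^{-\fa_j}$\textup{)} times a holomorphic function. In particular, $B$ and $A$ have characteristic polynomials $q_0$ and $q_\infty$ on $V$.

\textup{(ii)} Near $1$, there is a basis consisting of $r-1$ holomorphic solutions and one of the form $(1-z)^{\delta-1}$ times a holomorphic function, where $\delta=\sum_j(\fb_j-\fa_j)\in(0,1)$.

\textup{(iii)} If every conjugate of $(\fa,\fb)$ is totally interlaced, then $f$ is algebraic over $\CC(z)$.
\end{prop}

\section{Algebraicity}\label{S3}

As in Golyshev's prediction, we fix the constant of integration by setting
$$G:=\log z+\sum_{n\geq1}c_n\frac{z^n}{n},\qquad F:=e^G\in\QQ[[z]],$$
so that $DG=f$ and $F=\exp(\int f\frac{dz}{z})$. We regard $\QQ(f,z)$ as a subfield of $\QQ((z))$.

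Zagier \cite{Za} checked several cases of the theorem below. Delaygue and Rivoal \cite[Thm.~2]{DR1}, and then more briefly Bostan \cite[Cor.~2.3]{Bo}, proved that $F$ is algebraic by combining congruences for the $c_n$ with the Chudnovskys' theorem on Grothendieck's conjecture in rank one \cite{CC}. That route places some power of $F$ in $\QQ(f,z)$. The full statement is due to Kerr \cite[Thm.~6.1]{Ke}, whose proof uses logarithmic de Rham complexes, integral intersection cohomology, normal functions and Hilbert's Theorem 90.

Our proof shares with Kerr's the aim of showing that the periods of $f\frac{dz}{z}$ are integral, and the space $W$ below plays the role of his normal function. The lattice is modeled on Levelt's description of hypergeometric groups (\cite{Le}, \cite[Thm.~3.5]{BH}), applied here to the reducible operator $LD$. Expansions like \eqref{det} are familiar in the irreducible setting; see for instance Iwasaki and Takada \cite[Thm.~1.1]{IT}. None of these results is used in the argument.

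\begin{thm}\label{main}
If $(\fa,\fb)$ is balanced and totally interlaced, then $F$ belongs to $\QQ(f,z)$. In particular, $F$ is algebraic over $\QQ(z)$.
\end{thm}

\begin{proof}
Here $\cO=\ZZ$. We keep the letter $\cO$ in the first two steps, since they hold for any totally interlaced pair and will be reused in \S\ref{S4}.\vspace{2mm}

\textbf{Step 1: Primitives.} Let $W$ be the space of germs $g$ with $Dg\in V$. It contains $G$, and sits in an exact sequence of $\Pi$-modules
$$0\to\CC\to W\overset{D}{\to}V\to0.$$
So $A$ and $B$ have characteristic polynomials $(\lambda-1)q_\infty$ and $(\lambda-1)q_0$ on $W$. If $y\in V$ is holomorphic on the disk $|z-1|<1$, then so is every primitive of $y/z$. By Proposition \ref{classical}(ii), $T$ therefore fixes a hyperplane of $W$ pointwise, and $A-B=B(T-1)$ has rank at most one on $W$.

Put $w:=AG-G$. The function $q_\infty(A)G$ is constant, because $q_\infty(A)f=0$. Hence $q_\infty(A)w=(A-1)q_\infty(A)G=0$. On the other hand, $q_\infty(A)$ multiplies constants by $q_\infty(1)\neq0$. It follows that
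\begin{equation}\label{noconst}
\cO[A]w\cap\CC=\{0\}.
\end{equation}
Since $BG=G+2\pi\ay$, the image of $A-B$ contains $v:=w-2\pi\ay$, which is nonzero by \eqref{noconst}. So there is a linear form $\vf$ on $W$, vanishing on constants, such that
\begin{equation}\label{rankone}
Bg=Ag-\vf(g)\,v\qquad(g\in W).
\end{equation}

\textbf{Step 2: The lattice.} We claim that
$$\Lambda:=\cO[A]w\oplus2\pi\ay\,\cO$$
is stable under $\Pi$. By \eqref{rankone}, the operator $(1-tA)^{-1}(1-tB)$ is the identity plus the rank-one map $g\mapsto t\vf(g)(1-tA)^{-1}v$. Its determinant is thus $1+t\vf((1-tA)^{-1}v)$. As $A^kv$ and $A^kw$ differ by a constant, this says that
\begin{equation}\label{det}
\frac{\prod_j(1-e(-\fb_j)t)}{\prod_j(1-e(-\fa_j)t)}=1+\sum_{k\geq0}\vf(A^kw)\,t^{k+1}.
\end{equation}
The numerator and denominator on the left lie in $1+t\cO[t]$, so every $\vf(A^kw)$ lies in $\cO$. Thus $\vf(\Lambda)\subseteq\cO$. Clearly $A\Lambda\subseteq\Lambda$ and $v\in\Lambda$, so \eqref{rankone} gives $B\Lambda\subseteq\Lambda$. The characteristic polynomials of $A$ and $B$ lie in $\cO[\lambda]$ and have roots of unity as constant terms. By Cayley--Hamilton, $A^{-1}$ and $B^{-1}$ also preserve $\Lambda$, and the claim follows.

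Now $AG-G=w$ and $BG-G=2\pi\ay$ both lie in $\Lambda$. So the class of $G$ in $W/\Lambda$ is fixed by all of $\Pi$. If $\gamma\in\Pi$ fixes $f=DG$, then $\gamma G-G$ is a \emph{constant} in $\Lambda$, and \eqref{noconst} yields
\begin{equation}\label{periods}
\gamma f=f\quad\Longrightarrow\quad\gamma G-G\in2\pi\ay\,\cO.
\end{equation}

\textbf{Step 3: Rationality.} By Proposition \ref{classical}(iii), $f$ has a compact Riemann surface $X$, with function field $\CC(f,z)$. Over $\U$ it is the covering determined by the stabilizer of $f$ in $\Pi$. This stabilizer fixes $F=e^G$, by \eqref{periods} with $\cO=\ZZ$. So $F$ is a nonvanishing holomorphic function on the part of $X$ over $\U$.

By Proposition \ref{classical}(i)--(ii), every branch of $f$ is bounded near $0$ and $\infty$, and every branch of $(z-1)f$ is bounded near $1$. Hence $dF/F=f\frac{dz}{z}$ has at most simple poles on $X$. In a local coordinate $u$ at any of the remaining points, $F$ is therefore $u^\rho$ times a holomorphic unit, and $\rho\in\ZZ$ because $F$ is single-valued. Thus $F$ is meromorphic on $X$.

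We may now write $F\cdot P(f,z)=R(f,z)$, where $P$ and $R$ are complex polynomials and $P(f,z)\neq0$. Choose a $\QQ$-linear map $\psi\colon\CC\to\QQ$ which is nonzero on some Taylor coefficient of $P(f,z)$, and apply it coefficientwise. Since $f$ and $F$ have rational coefficients, we obtain $F\cdot P^\psi(f,z)=R^\psi(f,z)$, where $P^\psi,R^\psi$ have rational coefficients and $P^\psi(f,z)\neq0$. So $F\in\QQ(f,z)$.

Finally, applying $\psi$ in the same way to a polynomial relation between $f$ and $z$ shows that $f$, and hence $F$, is algebraic over $\QQ(z)$.
\end{proof}

\begin{rem}
As observed in \cite[\S1.3]{DR1}, $f=DF/F$ lies in $\QQ(F,z)$ once $F$ is algebraic. So $F$ and $f$ generate the same field over $\QQ(z)$. Golyshev further predicted that, in the variable $x$ for which $f$ is a series of factorial ratios, the exponential integral is a unit over $\ZZ[1/x]$. This is not part of Kerr's theorem, and we do not address it.
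\end{rem}

\begin{example}\label{ex}
For $\fa=(\frac12)$ and $\fb=(1)$, we have $f=(1-z)^{-1/2}$ and $F=4h(z)$, where
$$h(z):=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}=\frac{f-1}{f+1}.$$
Here $TG=2\log4-G$, so that $w=2\log4-2G-2\pi\ay$ and $Aw=-w$. Since $\vf(G)=1$, we find $\vf(A^kw)=-2(-1)^k$. This agrees with \eqref{det}, whose left side is $\frac{1-t}{1+t}$.
\end{example}

\section{Conjugates}\label{S4}

When $K\neq\QQ$, \eqref{periods} only places the periods in $2\pi\ay\,\cO$, and we take a trace to return to $2\pi\ay\ZZ$. A subscript $\sigma\in\Gal(K/\QQ)$ will mark the objects attached to the corresponding conjugate pair. For $\alpha\in\cO$, set
$$F_\alpha:=\exp\Big(\sum_\sigma\sigma(\alpha)G_\sigma\Big)\in z^{\Tr(\alpha)}K[[z]].$$
The algebraicity of such products was studied by Delaygue and Rivoal (\cite[Thm.~3]{DR1}, \cite[\S2.1]{DR2}). The following statement corresponds to the second theorem of \cite[\S6]{Ke}; the normalizations are compared in Remark \ref{base}.

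\begin{thm}\label{conj}
Suppose that every conjugate of $(\fa,\fb)$ is totally interlaced. Then $F_\alpha\in K(f,z)$ for all $\alpha\in\cO$, and $F_1\in\QQ(f,z)$.
\end{thm}

\begin{proof}
Steps 1 and 2 apply to each conjugate pair. Suppose that $p\in\cO[\lambda]$ has degree $d$ and $p(A)w=0$. Applying the forms $\vf\circ A^k$ shows that $t^dp(1/t)$ times the series \eqref{det} is a polynomial. The left side of \eqref{det} has a pole at each of the distinct points $t=e(\fa_j)$, so $q_\infty$ divides $p$. Then $q_{\infty}^{\sigma}$ divides $p^\sigma$, and so $p^\sigma(A)w_\sigma=0$. We therefore have a well-defined map $\iota\colon G+\Lambda\to G_\sigma+\Lambda_\sigma$ given by
$$G+p(A)w+2\pi\ay n\;\longmapsto\;G_\sigma+p^\sigma(A)w_\sigma+2\pi\ay\,\sigma(n).$$

For $g\in\Lambda$ we have
\begin{align*}
A(G+g)&=G+w+Ag,\\
B(G+g)&=G+2\pi\ay+Ag-\vf(g)(w-2\pi\ay),
\end{align*}
and likewise for the conjugate pair. Moreover, $\vf_\sigma(A^kw_\sigma)=\sigma(\vf(A^kw))$ by \eqref{det}. So $\iota$ commutes with $A$ and $B$, and hence with $\Pi$.

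If $\gamma f=f$, then $\gamma G=G+2\pi\ay n$ for some $n\in\cO$, by \eqref{periods}. Applying $\iota$ gives $\gamma G_\sigma=G_\sigma+2\pi\ay\,\sigma(n)$. Thus $\gamma$ multiplies $F_\alpha$ by $e(\Tr(\alpha n))=1$, and $F_\alpha$ is single-valued on the part of $X$ over $\U$. Each $f_\sigma$ obeys the bounds used in Step 3, so $dF_\alpha/F_\alpha$ has at most simple poles and $F_\alpha\in\CC(f,z)$. The descent in Step 3, with a $K$-linear map $\psi\colon\CC\to K$, gives $F_\alpha\in K(f,z)$. Since $F_1$ has rational coefficients, the original descent gives $F_1\in\QQ(f,z)$.
\end{proof}

\begin{rem}\label{base}
In the second theorem of \cite[\S6]{Ke}, the integrals start at $z=1$. This divides $F_\alpha$ by its limit as $z\to1^-$. The limit is finite and nonzero because each $\delta_\sigma>0$, and it is algebraic because $F_\alpha$ is algebraic over $\QB(z)$. So membership in $\QB(f,z)$ holds for that normalization too.

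For rationality over $\QQ$, however, the base point $1$ is not always suitable. Take $\fa=(\frac14,\frac34)$ and $\fb=(\frac12,1)$, so that $f(u^2)$ is the even part of $(1-u)^{-1/2}$. With $h$ as in Example \ref{ex},
$$F(u^2)=-16\,h(u)h(-u),\qquad F(1)=16(3-2\sqrt2).$$
Then $F/F(1)$ has an irrational leading coefficient and does not lie in $\QQ(f,z)$. For this reason we have normalized at $z=0$.
\end{rem}

\begin{thebibliography}{DR2}

\bibitem[BH]{BH} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[Bo]{Bo} A.~Bostan, \emph{An arithmetic characterization of some algebraic functions and a new proof of an algebraicity prediction by Golyshev}, arXiv:2408.13951.

\bibitem[CC]{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. \textbf{1135}, Springer, 1985, 52--100.

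\bibitem[DR1]{DR1} \'E.~Delaygue and T.~Rivoal, \emph{On Abel's problem and Gauss congruences}, arXiv:2209.03301.

\bibitem[DR2]{DR2} \'E.~Delaygue and T.~Rivoal, \emph{Abel's problem, Gauss and Cartier congruences over number fields}, arXiv:2501.16281.

\bibitem[IT]{IT} K.~Iwasaki and Y.~Takada, \emph{Hypergeometric groups and dynamics on K3 surfaces}, arXiv:2003.13943.

\bibitem[Ke]{Ke} M.~Kerr, \emph{Three vignettes on hypergeometric normal functions}, arXiv:2602.04128.

\bibitem[Le]{Le} A.~H.~M.~Levelt, \emph{Hypergeometric functions}, thesis, University of Amsterdam, 1961.

\bibitem[RV]{RV} F.~Rodriguez-Villegas, \emph{Integral ratios of factorials and algebraic hypergeometric functions}, Oberwolfach Rep. \textbf{2} (2005).

\bibitem[Za]{Za} D.~Zagier, \emph{The arithmetic and topology of differential equations}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2018, 717--776.

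\end{thebibliography}

\end{document}
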